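\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Oinf}{O(s^{-\infty})}

\title[Fractals without spectral gaps]{Fractals without spectral gaps, and the sharp dimension threshold for gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that finite ramification does not force gaps in the spectrum of a fractal Laplacian. For each $k=4,8,16,\dots$ there is a post-critically finite fractal with $k$ boundary points and spectral dimension $2-2/k$ whose standard Laplacian has simple eigenvalues with $\lambda_{j+1}/\lambda_j\to1$. Its heat kernel does not oscillate at any junction point, and its blow-up has absolutely continuous spectrum $[0,\infty)$. These examples are extremal: every standard Laplacian with $k$ boundary points and spectral dimension greater than $2-2/k$ has gaps. At the threshold, gaps can be absent only if the Dirichlet spectrum equals the nonzero Neumann spectrum, and for $k\ge3$ the Weyl ratio still fails to converge.
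\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Laplacians on finitely ramified fractals are known for a group of properties which have no counterpart on domains. Ratios of consecutive eigenvalues need not tend to one, and there are localized eigenfunctions and large multiplicities \cite{FS,BK,Baj}. The heat kernel oscillates \cite{Kaj13}, and on unbounded versions of the fractal the spectrum is often pure point \cite{Tep,Sab00}. The first property, the existence of \emph{gaps}, is of particular interest because it leads to uniform convergence of Fourier series along a subsequence \cite{Str}.

The published proofs of gaps rest on spectral decimation, which reduces the eigenvalue problem to the iteration of a rational function of one variable. Criteria were given by Zhou \cite{Zhou} and by Hare, Steinhurst, Teplyaev and Zhou \cite{HSTZ}. Kelleher, Gupta, Margenot, Marsh, Oakley and Teplyaev \cite{KGM} proved that all $3N$-gaskets have gaps. For fully symmetric fractals it is conjectured in \cite{HSTZ} that gaps are absent only on spaces built from an interval, and it is suggested there that gaps persist beyond the reach of decimation. In the same spirit, Kajino \cite{Kaj13} proved that the heat kernel oscillates at generic points of a large class of fractals, and at every point of the Sierpinski gaskets and odd polygaskets. This raises a basic question. Are gaps a consequence of finite ramification and exact self-similarity, once one-dimensional examples are set aside?

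In this paper we show that they are not, and we find how large the spectral dimension $d_s$ must be in order to force them. If the fractal has $k$ boundary points and all cells have equal weights, then $d_s>2-2/k$ implies gaps, with no assumption of symmetry. For $k=2^m$ we analyze a fractal with $d_s=2-2/k$ on which there are no gaps, no multiple eigenvalues, no localized eigenfunctions, and no heat kernel oscillation on a dense set of points. As far as we know, such behavior had not been established on any post-critically finite fractal with $d_s>1$. The mechanism is a conservation law. On these fractals, renormalization replaces pairs of eigenvalues of the Dirichlet-to-Neumann matrix by their harmonic and arithmetic means, and so it preserves the determinant.

We claim no novelty for the spaces themselves. For $m=2$ the gluing rule is that of Dhar's modified rectangular lattice, whose spectral dimension $3/2$ he computed by renormalization \cite{Dhar}; see \cite{SD} for recent work on related lattices. Evidence for a continuum of extended states on Dhar's lattice was reported in the physics literature by Schwalm and Moritz \cite{SM}. Our general tools are the Dirichlet--Neumann bracketing of Kigami and Lapidus \cite{KL}, Krein's resolvent formula, and the matrix renormalization map studied by Sabot \cite{Sab03}.

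Concerning further research, we do not know whether the threshold is sharp when $k$ is not a power of two. We also do not decide whether the blow-ups considered below have singular spectrum in addition to their absolutely continuous spectrum.

\section{Definitions and main results}\label{s:results}

Let $K$ be a connected post-critically finite (p.c.f.) self-similar set in the sense of \cite{Kig}, with $N\ge2$ maps $F_i$ and boundary $V_0$ of cardinality $k\ge2$. For a word $w$ of length $n$, the set $F_w(K)$ is called an $n$-cell. Put $V_n=\bigcup_{|w|=n}F_w(V_0)$ and $V_*=\bigcup_nV_n$. Distinct $n$-cells satisfy $F_w(K)\cap F_{w'}(K)=F_w(V_0)\cap F_{w'}(V_0)$. The number of $n$-cells containing a given point is at most a constant $\kappa$ depending only on $K$.

We assume that $K$ carries a regular harmonic structure with all weights equal to $1/\rho$, where $\rho>1$. We let $\mu$ be the self-similar probability measure with equal weights, and call the resulting Laplacian \emph{standard}. By \cite[Chapter 3]{Kig}, its energy form $(\E,\F)$ is closed on $L^2(\mu)$, vanishes only on constants, and has compact resolvent. The space $\F$ embeds continuously in $C(K)$, and its elements take arbitrary values on finite sets. A continuous function $f$ lies in $\F$ exactly when all $f\circ F_i$ do, and then $\E(f)=\rho\sum_i\E(f\circ F_i)$. Set
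\[
\gamma=N\rho,\qquad \alpha=\frac{\log\rho}{\log\gamma},\qquad d_s=\frac{2\log N}{\log\gamma}=2-2\alpha .
\]

Let $0=\lambda_0<\lambda_1\le\cdots$ be the Neumann eigenvalues, with real orthonormal eigenfunctions $\varphi_j$, and let $p_t(x,y)=\sum_je^{-\lambda_jt}\varphi_j(x)\varphi_j(y)$ be the heat kernel. Let $0<\lambda_1^D\le\lambda_2^D\le\cdots$ be the eigenvalues with Dirichlet conditions on $V_0$. The spectrum \emph{has gaps} if $\limsup_j\lambda_{j+1}/\lambda_j>1$. Write $\cN(x)$ and $\cN^D(x)$ for the numbers of Neumann and Dirichlet eigenvalues in $[0,x]$. By \cite{KL}, or \cite[Section 4.1]{Kig},
\begin{equation}\label{e:bracket}
N\cN^D(x)\le\cN^D(\gamma x)\le\cN(\gamma x)\le N\cN(x),\qquad \cN(x)\le\cN^D(x)+k .
\end{equation}
In particular $\cN(x)\asymp x^{d_s/2}$ as $x\to\infty$. Since $d_s<2$, the resolvents are of trace class.

\begin{thm}\label{t:threshold}
Consider a standard Laplacian on a p.c.f.\ fractal with $k$ boundary points.
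\begin{enumerate}[(i)]
\item If $d_s>2-2/k$, or equivalently $\rho^{k-1}<N$, then the spectrum has gaps.
\item If $d_s=2-2/k$ and the spectrum has no gaps, then $\lambda_j^D=\lambda_j$ for all $j\ge1$.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{s:gaps}. We now define the fractals which show that (i) is sharp. Fix $m\ge2$ and put $k=2^m$. Let $K_m$ be the quotient of the shift space $\{0,1\}^{\mathbb N}$ by the identifications
\begin{equation}\label{e:glue}
w\,0\,u\,1\,\overline0\ \sim\ w\,1\,u\,1\,\overline0 ,
\end{equation}
where $w$ is any finite word, $u\in\{0,1\}^{m-1}$, and $\overline0=000\cdots$. In words, one may change the digit which stands $m$ places before the last $1$. (The same rule with $m=1$ produces an interval.)

Each class has at most two elements, and the identified pairs accumulate only on the diagonal. Hence the relation is closed and $K_m$ is compact and metrizable. Prefixing the digit $i$ induces a continuous injection $F_i$ of $K_m$, for $i=0,1$. The critical set consists of the sequences $iu1\overline0$, so $K_m$ is p.c.f., and its boundary consists of the $k$ points $p_v$ with addresses $v\overline0$, $v\in\{0,1\}^m$. For $u\in\{0,1\}^{m-1}$ we have
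\begin{equation}\label{e:cells}
F_i(p_{u0})=p_{iu},\qquad F_0(p_{u1})=F_1(p_{u1}).
\end{equation}
One can think of $V_0$ as the corners of an $m$-dimensional box. Two mirror images of the box are joined at the corners of one face, and the next doubling is made in the next coordinate direction. The two $1$-cells intersect, so $K_m$ is connected \cite[Section 1.6]{Kig}. We write $o=p_{0\cdots0}$ for the fixed point of $F_0$.

\begin{thm}\label{t:main}
The fractal $K_m$ has a regular harmonic structure with equal weights and $\rho=2^{1/(k-1)}$, so that $d_s=2-2/k$. The corresponding standard Laplacian has the following properties.
\begin{enumerate}[(i)]
\item There are no gaps: $\lambda_{j+1}/\lambda_j\to1$.
\item Every eigenvalue is simple, and no Neumann eigenfunction vanishes at a point of $V_0$. Moreover $\lambda_j^D=\lambda_j$ and $\lambda_{2j}=\gamma\lambda_j$ for all $j\ge1$.
\item There is a constant $C>0$ such that
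\[
\lim_{t\downarrow0}t^{d_s/2}p_t(x,x)=
\begin{cases}C&\text{if }x\in V_0,\\ C/2&\text{if }x\in V_*\setminus V_0.\end{cases}
\]
\end{enumerate}
\end{thm}

The harmonic structure is constructed in Section~\ref{s:comp}. Parts (i) and (iii) are proved in Section~\ref{s:gaps}, and part (ii) in Subsection~\ref{s:mult}.

\begin{rmk}
The dimensions $3/2,\ 7/4,\ 15/8,\dots$ of these examples tend to $2$, so the dependence on $k$ in Theorem~\ref{t:threshold} cannot be removed. The condition in that theorem is sufficient but not necessary. The gasket with $3n$ cells studied in \cite{KGM} has $k=3$ and $\rho=1+2n/3$. It lies above the threshold for $n=1,2$, on it for $n=3$, and below it for $n\ge4$, and it has gaps in every case. The spaces $K_m$ are not fully symmetric in the sense of \cite{HSTZ}, so they lie outside the conjecture stated there.
\end{rmk}

Next we pass to the blow-up at $o$. Let $K^{(n)}$ be a copy of $K_m$ with energy $\rho^{-n}\E$ and measure $2^n\mu$, and embed $K^{(n)}$ in $K^{(n+1)}$ by $F_0$. The union $K^{(\infty)}$ is a locally finite union of copies of $(K_m,\E,\mu)$, which we call unit cells. Summing their energies gives a closed form on the continuous $L^2$ functions for which the sum is finite. Let $H_\infty$ be the associated nonnegative operator and $p_t^\infty$ its heat kernel.

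\begin{thm}\label{t:blowup}
The spectrum and the absolutely continuous spectrum of $H_\infty$ both equal $[0,\infty)$. The spectral measure at $o$ is a constant multiple of $\lambda^{-1/k}\,d\lambda$, and
\[
p_t^\infty(o,o)=C\,t^{-d_s/2}\qquad\text{for all }t>0 .
\]
\end{thm}

There is a discrete counterpart. Consider the random walk on the boundary points of the unit cells which first chooses uniformly a unit cell containing its position, and then jumps to a uniformly chosen different boundary point of that cell.

\begin{thm}\label{t:walk}
Let $P^j(o,o)$ be the probability that this walk, started at $o$, is at $o$ after $j$ steps. Then for $-1<z<1$,
\[
\sum_{j\ge0}P^j(o,o)z^j=(1-z)^{-1/k}\Big(1+\frac z{k-1}\Big)^{-(k-1)/k}.
\]
\end{thm}

Both theorems are proved in Subsection~\ref{s:blowup}.

Finally we consider the integrated density of states $\nu(x)=\lim_nN^{-n}\cN(\gamma^nx)$. By \eqref{e:bracket} this limit exists for every standard Laplacian and satisfies
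\begin{equation}\label{e:ids}
\nu(\gamma x)=N\nu(x),\qquad \cN^D\le\nu\le\cN .
\end{equation}
Kigami and Lapidus \cite{KL} conjectured that the log-periodic function $x^{-d_s/2}\nu(x)$ is not constant when $d_s$ is not an integer. The usual ways to verify this are to find a gap, on which $\nu$ is constant, or a localized eigenfunction, which makes $\nu$ jump \cite{BK}. Neither is available on $K_m$.

\begin{cor}\label{c:ids}
On $K_m$, the function $\nu$ is a homeomorphism of $[0,\infty)$, and $\cN^D(x)=\lfloor\nu(x)\rfloor$ for all $x\ge0$.
\end{cor}

Nevertheless the conjecture holds on $K_m$, and in the whole closed range of dimensions.

\begin{thm}\label{t:weyl}
For every standard Laplacian with $d_s\ge2-2/k$ and $d_s\ne1$, the Weyl ratio $x^{-d_s/2}\cN(x)$ has no limit as $x\to\infty$.
\end{thm}

These two statements are proved in Subsections~\ref{s:mult} and~\ref{s:weyl}.

\section{Energy, resolvent and the Dirichlet-to-Neumann matrix}\label{s:energy}

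In this section $K$ is any p.c.f.\ fractal with a standard Laplacian. For $s>0$ put $\E_s(f)=\E(f)+s\|f\|_2^2$. The Hilbert space $(\F,\E_s)$ has the reproducing kernel
\begin{equation}\label{e:green}
g_s(x,y)=\sum_{j\ge0}\frac{\varphi_j(x)\varphi_j(y)}{\lambda_j+s}.
\end{equation}
The \emph{trace} of $\E_s$ on a finite set $V$ is the quadratic form $y\mapsto\min\{\E_s(f):f|_V=y\}$. Its matrix is positive definite and is the inverse of $(g_s(x,x'))_{x,x'\in V}$. We denote the matrix of the trace on $V_0$ by $Q(s)$. This is the Dirichlet-to-Neumann matrix, and it is increasing in $s$.

For a symmetric matrix $S$ indexed by $V_0$, define a symmetric matrix $S^{[n]}$ indexed by $V_n$ by
\[
\langle y,S^{[n]}y\rangle=\sum_{|w|=n}\langle y\circ F_w,\,S(y\circ F_w)\rangle .
\]
If $S\ge0$, let $T_nS$ be the matrix of the trace of this form on $V_0$, defined by minimization as above. Minimizing cell by cell shows that $T_n=T^n$, where $T=T_1$. Self-similarity gives $\E_{\gamma^ns}(f)=\rho^n\sum_{|w|=n}\E_s(f\circ F_w)$. Therefore the trace of $\E_{\gamma^ns}$ on $V_n$ is $\rho^nQ(s)^{[n]}$, and
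\begin{equation}\label{e:renorm}
Q(\gamma^ns)=\rho^n\,T^nQ(s).
\end{equation}

Call two points of $V_n$ adjacent if they lie in a common $n$-cell. Let $\ell_n$ be the least graph distance in $V_n$ between distinct points of $V_0$. Cutting a path in $V_{n+n'}$ at its visits to $V_n$ shows that $\ell_{n+n'}\ge\ell_n\ell_{n'}$. Since the diameters of cells tend to zero, $\ell_{n_0}\ge2$ for some $n_0$. Hence
\begin{equation}\label{e:length}
\ell_n\ge2^{\lfloor n/n_0\rfloor}.
\end{equation}

\begin{lem}\label{l:decay}
Suppose that $aI\le S\le bI$ with $0<a<b$. Then $aI\le T^nS\le\kappa bI$, and the off-diagonal entries of $T^nS$ are $O(\theta^{\ell_n})$, where $\theta=1-a/(\kappa b)$. The implied constant depends only on $a$, $b$ and $K$.
\end{lem}

\begin{proof}
We use the familiar argument for inverses of band matrices, cf.\ \cite{DMS}. We have $aI\le S^{[n]}\le\kappa bI$, and $X=(T^nS)^{-1}$ is the $V_0$-block of
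\[
(S^{[n]})^{-1}=\frac1{\kappa b}\sum_{j\ge0}\Big(I-\frac{S^{[n]}}{\kappa b}\Big)^j .
\]
This gives the two-sided bound. The terms with $j<\ell_n$ do not contribute to the off-diagonal entries of $X$, so these entries are at most $\theta^{\ell_n}/a$ in modulus. If $X_0$ is the diagonal part of $X$, then $X^{-1}-X_0^{-1}=X^{-1}(X_0-X)X_0^{-1}$, and both inverses have norm at most $\kappa b$.
\end{proof}

We write $\Oinf$ for a quantity which is $O(s^{-M})$ for every $M$ as $s\to\infty$. The next lemma is an elementary relative of Kajino's expansion of the heat trace \cite{Kaj14}.

\begin{lem}\label{l:asymp}
For $s\ge1$ the eigenvalues of $Q(s)$ are comparable to $s^\alpha$, and its off-diagonal entries are $\Oinf$. There is an integer $L\ge1$ such that
\begin{equation}\label{e:period}
Q(\gamma^Ls)=\rho^LQ(s)+\Oinf .
\end{equation}
\end{lem}

\begin{proof}
Write $s=\gamma^ns_0$ with $1\le s_0<\gamma$. Then $Q(1)\le Q(s_0)\le Q(\gamma)$ and $\rho^n\asymp s^\alpha$. The first two claims follow from \eqref{e:renorm}, \eqref{e:length} and Lemma~\ref{l:decay}.

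Let $d(s)$ be the vector of diagonal entries of $Q(s)$. For $p,p'\in V_0$ let $B_n(p,p')$ be the number of words $w$ of length $n$ with $F_w(p')=p$. For fixed $n$, the matrix $Q(s)^{[n]}$ is diagonal up to $\Oinf$ and has bounded inverse as $s\to\infty$. Taking its Schur complement gives
\[
\rho^{-n}Q(\gamma^ns)=\operatorname{diag}\big(B_nd(s)\big)+\Oinf .
\]
The entries of $B_n$ are integers between $0$ and $\kappa$, so $B_n=B_{n+L}$ for some $n$ and some $L\ge1$. This proves \eqref{e:period}.
\end{proof}

We also need Krein's formula in the following form. For a finite set $U\subset V_*$, let $H_U$ be the operator of $\E$ on $\F_U=\{f\in\F:f|_U=0\}$.

\begin{lem}\label{l:krein}
Let $U\subset U'$ be finite subsets of $V_*$, and let $M(s)$ be the matrix of the trace of $(\E_s,\F_U)$ on $U'\setminus U$. Then
\[
\frac d{ds}\log\det M(s)=\tr\big[(H_U+s)^{-1}-(H_{U'}+s)^{-1}\big].
\]
In particular,
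\begin{equation}\label{e:trace}
\frac d{ds}\log\frac{\det Q(s)}s=\sum_{j\ge1}\Big(\frac1{\lambda_j+s}-\frac1{\lambda_j^D+s}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $R_s$ send data on $U'\setminus U$ to the minimizing function in $\F_U$, regarded as an element of $L^2$. The space $\F_U$ is the $\E_s$-orthogonal sum of $\F_{U'}$ and the range of $R_s$. Solving the resolvent equation in each summand gives
\[
(H_U+s)^{-1}-(H_{U'}+s)^{-1}=R_sM(s)^{-1}R_s^* .
\]
The $s$-derivative of $R_sy$ lies in $\F_{U'}$, so differentiating $\langle y,M(s)y\rangle=\E_s(R_sy)$ gives $M'(s)=R_s^*R_s$. Now take traces. Formula \eqref{e:trace} is the case $U=\varnothing$, $U'=V_0$.
\end{proof}

\section{Computation of $T$, the harmonic structure and $\det Q$}\label{s:comp}

In this section $K=K_m$. The group $\Gamma=(\mathbb Z/2\mathbb Z)^m$ acts on sequences by changing the first $m$ digits. The last $1$ in \eqref{e:glue} stands in a position greater than $m$, so the action descends to $K_m$. It is simply transitive on $V_0$. If $\tau_j$ changes the $j$-th digit, then
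\begin{equation}\label{e:sym}
\tau_1\circ F_i=F_{1-i},\qquad \tau_j\circ F_i=F_i\circ\tau_{j-1}\quad(2\le j\le m).
\end{equation}
We say that a function $f$ has \emph{type} $e\in\{0,1\}^m$ if $f\circ\tau_j=(-1)^{e_j}f$ for all $j$. On $V_0$, the functions of type $e$ are the multiples of $\chi_e(p_v)=(-1)^{e\cdot v}$. A matrix commuting with $\Gamma$ is therefore diagonal in the basis $(\chi_e)$.

\subsection{The renormalization map}

\begin{lem}\label{l:means}
Let $S\ge0$ satisfy $S\chi_e=q_e\chi_e$ for all $e$. Then $TS\chi_e=q'_e\chi_e$, where for $e\in\{0,1\}^{m-1}$
\begin{equation}\label{e:means}
q'_{0e}=\frac{2q_{e0}\,q_{e1}}{q_{e0}+q_{e1}},\qquad q'_{1e}=\frac{q_{e0}+q_{e1}}2,
\end{equation}
with the convention $0/0=0$. In particular, $\det TS=\det S$.
\end{lem}

\begin{proof}
By \eqref{e:sym} the form $S^{[1]}$ is $\Gamma$-invariant, and hence so is $TS$. Let $\sigma\in\{0,1\}$. Functions of different types are orthogonal for $S^{[1]}$, so a minimizing extension $y$ of $\chi_{\sigma e}$ to $V_1$ may be taken of type $\sigma e$. Its value at the junction point $F_0(p_{u1})$ is then $t(-1)^{e\cdot u}$ for some real $t$. The junction points are fixed by $\tau_1$. Thus $t=0$ if $\sigma=1$, while $t$ is free if $\sigma=0$. By \eqref{e:cells},
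\[
y\circ F_0=\frac{1+t}2\,\chi_{e0}+\frac{1-t}2\,\chi_{e1},\qquad y\circ F_1=(-1)^\sigma y\circ F_0 .
\]
Each character has squared norm $k$, so
\[
k^{-1}\langle y,S^{[1]}y\rangle=\tfrac12\big[(1+t)^2q_{e0}+(1-t)^2q_{e1}\big].
\]
Minimizing in $t$ gives $q'_{0e}$, and putting $t=0$ gives $q'_{1e}$. Finally, $q'_{0e}q'_{1e}=q_{e0}q_{e1}$.
\end{proof}

\subsection{The harmonic structure}
Let $\mathcal C$ be the cone of symmetric matrices on $V_0$ which commute with $\Gamma$ and have nonpositive off-diagonal entries and zero row sums. These matrices are nonnegative definite and have $q_{0\cdots0}=0$. By \eqref{e:means}, $T$ is continuous on $\mathcal C$. The trace of a connected electrical network is again an electrical network \cite[Section 2.1]{Kig}. Since connected networks are dense in $\mathcal C$, it follows that $T\mathcal C\subset\mathcal C$.

\begin{prop}\label{p:harmonic}
There is $S\in\mathcal C$ whose kernel consists of the constants and which satisfies $TS=2^{-1/(k-1)}S$. Thus $K_m$ has a regular harmonic structure with $\rho=2^{1/(k-1)}$.
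\end{prop}

\begin{proof}
Let $J\in\mathcal C$ be the orthogonal projection onto the functions of mean zero, and let $\varepsilon>0$. Apply Brouwer's theorem to the map $S\mapsto(TS+\varepsilon J)/\tr(TS+\varepsilon J)$ on $\{S\in\mathcal C:\tr S=1\}$. We obtain $S_\varepsilon$ and $r_\varepsilon>0$ with
\[
TS_\varepsilon+\varepsilon J=r_\varepsilon S_\varepsilon .
\]
The $k-1$ eigenvalues of $S_\varepsilon$ with index different from $0\cdots0$ are positive. By \eqref{e:means}, $T$ multiplies their product by exactly $1/2$. Hence $r_\varepsilon^{k-1}\ge1/2$. Passing to a subsequence as $\varepsilon\to0$, we find $S\in\mathcal C$ with
\[
\tr S=1,\qquad TS=rS,\qquad r\ge2^{-1/(k-1)} .
\]

It remains to exclude degeneracy. Let $A$ be the set of indices of the positive eigenvalues of $S$, which is also the corresponding set for $TS$. Then $1\le|A|\le k-1$. Let $b$ be the number of pairs $\{e0,e1\}$ with exactly one member in $A$. Under \eqref{e:means}, such a pair produces one positive eigenvalue, equal to half of the original one. A pair contained in $A$ produces two, with unchanged product. Comparing the products of the positive eigenvalues of $TS$ and $S$ gives $r^{|A|}=2^{-b}$.

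If $b=0$, then $e\sigma\in A$ implies $0e\in A$. After $m$ such steps we reach $0\cdots0\in A$, which is false. So $b\ge1$. The lower bound on $r$ says that $b/|A|\le1/(k-1)$, and this forces $b=1$ and $|A|=k-1$.
\end{proof}

From now on $K_m$ carries this harmonic structure. Thus $\gamma=2\rho=\rho^k$ and $\alpha=1/k$.

\subsection{The determinant}
For $|w|=m$ and $\tau\in\Gamma$ we have $\tau\circ F_w=F_{\tau w}$. Hence $\F$, $\E$ and $\mu$ are $\Gamma$-invariant, and $Q(s)\chi_e=q_e(s)\chi_e$ for some positive functions $q_e$. Choose each $\varphi_j$ to have a type. Then \eqref{e:green} gives
\begin{equation}\label{e:qe}
\frac1{q_e(s)}=k\sum_{\varphi_j\text{ of type }e}\frac{\varphi_j(o)^2}{\lambda_j+s}.
\end{equation}

\begin{prop}\label{p:det}
There is $c>0$ such that $\det Q(s)=cs$ for all $s>0$. Consequently $\lambda_j^D=\lambda_j$ for all $j\ge1$, and
\begin{equation}\label{e:scalar}
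Q(s)=(cs)^\alpha I+\Oinf .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{e:renorm} and Lemma~\ref{l:means}, $\det Q(\gamma s)=\rho^k\det Q(s)=\gamma\det Q(s)$. So $\det Q(s)/s$ is invariant under $s\mapsto s/\gamma$. As $s\downarrow0$, formula \eqref{e:qe} shows that $q_{0\cdots0}(s)\sim s/k$ and that every other $q_e(s)$ has a finite positive limit. Thus $\det Q(s)/s$ has a positive limit $c$ at zero, and is therefore identically $c$.

The right side of \eqref{e:trace} now vanishes. It is meromorphic in $s$, and comparing residues gives $\lambda_j^D=\lambda_j$. Finally, the diagonal entries of $Q(s)$ have a common value $a(s)$, by symmetry. Lemma~\ref{l:asymp} gives $Q(s)=a(s)I+\Oinf$ and $a(s)^k=cs+\Oinf$, which proves \eqref{e:scalar}.
\end{proof}

\section{Gaps in the spectrum}\label{s:gaps}

With our indexing, Friedlander's inequality for Euclidean domains \cite{Fri} reads $\lambda_j\le\lambda_j^D$. On a self-similar set, a single failure of this inequality produces gaps.

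\begin{prop}\label{p:fried}
If a standard Laplacian satisfies $\lambda_j^D<\lambda_j$ for some $j\ge1$, then $\limsup_i\lambda_{i+1}/\lambda_i\ge\lambda_j/\lambda_j^D$.
\end{prop}

\begin{proof}
For $\lambda_j^D\le x<\lambda_j$ we have $\cN(x)\le j\le\cN^D(x)$. By \eqref{e:bracket}, $\cN(\gamma^nx)=N^nj$ for all such $x$ and all $n$. So there is no Neumann eigenvalue in $(\gamma^n\lambda_j^D,\gamma^n\lambda_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}]
Assume that there are no gaps, and put $h(s)=\log(\det Q(s)/s)$. By Proposition~\ref{p:fried}, every term of the series \eqref{e:trace} for $h'$ is nonnegative. On the other hand, Lemma~\ref{l:asymp} gives
\begin{equation}\label{e:h}
h(\gamma^Ls)-h(s)=(k\alpha-1)L\log\gamma+\Oinf .
\end{equation}
Hence $k\alpha\ge1$, that is, $d_s\le2-2/k$. This proves (i).

Suppose in addition that $k\alpha=1$. If $\lambda_j<\lambda_j^D$ for some $j$, then this term alone gives $h'(s)\ge\delta s^{-2}$ for $s\ge1$, with $\delta>0$. The left side of \eqref{e:h} is then at least $\delta(1-\gamma^{-L})/s$, while the right side is $\Oinf$. This contradiction proves (ii).
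\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i) and (iii)]
For $x\in V_n$, let $\deg x$ be the number of $n$-cells containing $x$. By \eqref{e:glue}, it is $1$ on $V_0$ and $2$ on $V_n\setminus V_0$. Fix $n$. By \eqref{e:scalar} and $\rho=\gamma^\alpha$, the trace of $\E_s$ on $V_n$ is
\[
\rho^nQ(\gamma^{-n}s)^{[n]}=(cs)^\alpha\operatorname{diag}(\deg)+\Oinf .
\]
Inverting this matrix, we obtain for $x\in V_n$
\begin{equation}\label{e:gasymp}
\int_0^\infty e^{-st}p_t(x,x)\,dt=g_s(x,x)=\frac{(cs)^{-\alpha}}{\deg x}+\Oinf .
\end{equation}
The function $t\mapsto p_t(x,x)$ is decreasing. Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT} therefore give
\[
p_t(x,x)\sim\frac{C}{\deg x}\,t^{\alpha-1}\quad(t\downarrow0),\qquad C=\frac{c^{-\alpha}}{\int_0^\infty u^{\alpha-1}e^{-u}\,du}.
\]
Since $1-\alpha=d_s/2$, this is (iii).

A second application of Karamata's theorem shows that $\sum_{\lambda_j\le x}\varphi_j(o)^2\sim C'x^{1-\alpha}$ as $x\to\infty$, with $C'>0$. The sum is constant for $x\in[\lambda_j,\lambda_{j+1})$. Hence $\lambda_{j+1}/\lambda_j\to1$, which is (i).
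\end{proof}

\section{Spectral analysis at the threshold}

\subsection{Multiplicities}\label{s:mult}
Here $K=K_m$. The determinant identity prevents the boundary from seeing the same eigenvalue in two different types.

\begin{lem}\label{l:onetype}
For each $\lambda$, there is at most one type which contains a Neumann eigenfunction with eigenvalue $\lambda$ not vanishing at $o$.
\end{lem}

\begin{proof}
By \eqref{e:qe}, each $q_e$ extends holomorphically to $\operatorname{Im}s>0$, where $\arg q_e(s)\in(0,\pi)$. The identity $\prod_eq_e(s)=cs$ persists there. All the arguments tend to zero as $s$ approaches the positive axis, so by continuity
\[
\sum_e\arg q_e(s)=\arg s<\pi .
\]
If the type $e$ contains an eigenfunction as in the statement, then $1/q_e$ has a simple pole at $-\lambda$ with positive residue. Thus $\arg q_e(-\lambda+\varepsilon e^{3\pi i/4})\to3\pi/4$ as $\varepsilon\downarrow0$. This cannot happen for two types.
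\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Suppose that some Neumann eigenfunction vanishes at $o$, and let $\lambda>0$ be the least eigenvalue for which this happens. All Neumann eigenvalues below $\lambda$ are then simple. By Proposition~\ref{p:det}, so are all Dirichlet eigenvalues below $\lambda$.

Decompose the eigenfunction into types. The values of the components at $o$ add up to zero, and by Lemma~\ref{l:onetype} at most one of them is nonzero. So all of them are zero. We obtain a Neumann eigenfunction $f\ne0$ with eigenvalue $\lambda$ which has a type and vanishes at $o$, hence on all of $V_0$. Put $\psi=f\circ F_0$. Then $\psi(o)=0$ and $f\circ F_1=\pm\psi$, so $\psi\ne0$. We claim that
\begin{equation}\label{e:weak}
\E(\psi,h)=\frac\lambda\gamma\,\langle\psi,h\rangle_{L^2}\qquad\text{for all }h\in\F .
\end{equation}
This will contradict the minimality of $\lambda$.

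Suppose first that $f\circ F_1=\psi$. For any $h\in\F$ there is $\tilde h\in\F$ with $\tilde h\circ F_0=\tilde h\circ F_1=h$, by \eqref{e:cells}. Testing the equation for $f$ against $\tilde h$ gives \eqref{e:weak}.

Suppose now that $f\circ F_1=-\psi$. Then $f$ vanishes at the junction points of the two $1$-cells, so $\psi$ vanishes on $V_0$. Testing against odd extensions gives \eqref{e:weak} for every $h$ which vanishes on the face $\{p_{u1}\}$. In particular $\psi$ is a Dirichlet eigenfunction with the simple eigenvalue $\lambda/\gamma$, and so $\psi\circ\tau_m=\pm\psi$. It follows that \eqref{e:weak} also holds for every $h$ which vanishes on the opposite face $\{p_{u0}\}$. Every element of $\F$ is a sum of functions of these two kinds, and the claim follows.

Thus no Neumann eigenfunction vanishes at $o$ or, by symmetry, at any point of $V_0$. In particular all eigenvalues are simple.

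The equality $\lambda_j^D=\lambda_j$ was shown in Proposition~\ref{p:det}, and it means that $\cN=\cN^D+1$. By \eqref{e:bracket} we have $\cN(x)\le2j$ for $x<\gamma\lambda_j$, while $\cN(\gamma\lambda_j)\ge2\cN^D(\lambda_j)+1=2j+1$. Hence $\lambda_{2j}=\gamma\lambda_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ids}]
By Theorem~\ref{t:main}(ii), $\cN(\gamma^n\lambda_j)=2^nj+1$. Hence $\nu(\gamma^{-n}\lambda_j)=2^{-n}j$ for all $n,j\ge0$. The nondecreasing function $\nu$ thus has dense range in $[0,\infty)$, so it is continuous. By Theorem~\ref{t:main}(i), every open subinterval of $(0,\infty)$ contains two points $\gamma^{-n}\lambda_j$ and $\gamma^{-n}\lambda_{j+1}$. So $\nu$ is strictly increasing. Finally, $\lambda_j^D\le x$ if and only if $j\le\nu(x)$.
\end{proof}

\subsection{The Weyl ratio}\label{s:weyl}

\begin{proof}[Proof of Theorem~\ref{t:weyl}]
Put $\beta=d_s/2$ and suppose that $x^{-\beta}\cN(x)$ converges. The limit is positive, so there are no gaps, and $\nu(x)$ is a constant multiple of $x^\beta$. Theorem~\ref{t:threshold} gives $d_s=2-2/k$ and $\lambda_j^D=\lambda_j$. Since $d_s\ne1$, we have $k\ge3$, and so $1<1/\beta<2$.

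By \eqref{e:ids}, $\nu(x)\le j$ for $x<\lambda_j$, and $\nu(\lambda_j)\ge j$. As $\nu$ is continuous, $\nu(\lambda_j)=j$. Therefore
\[
\lambda_j^D=\lambda_1\,j^{1/\beta}\qquad(j\ge1).
\]
We show that this is incompatible with Lemma~\ref{l:asymp}.

Let $Z(s)=\sum_{j\ge1}\log(1+s/\lambda_j^D)$. Mellin inversion for $\log(1+x)$ gives, for $\beta<\eta<1$,
\[
Z(s)=\frac1{2\pi i}\int_{\operatorname{Re}z=\eta}\frac{\pi}{z\sin\pi z}\,\zeta(z/\beta)\Big(\frac s{\lambda_1}\Big)^z dz ,
\]
where $\zeta$ is the Riemann zeta function. The integrand decays exponentially in vertical strips. Moving the contour to $\operatorname{Re}z=-3/2$, past the poles at $\beta$, $0$ and $-1$, we find
\begin{equation}\label{e:Z}
Z(s)=a_1s^\beta+a_2\log s+a_3+\frac{\lambda_1\zeta(-1/\beta)}s+O(s^{-3/2})
\end{equation}
for some constants $a_1,a_2,a_3$.

Now apply Lemma~\ref{l:krein} with $U=V_0$ and $U'=V_1$. The operator $H_{V_1}$ is a direct sum of $N$ copies of $\gamma H_{V_0}$, so
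\[
\log\det M(s)=Z(s)-NZ(s/\gamma)+\text{const}.
\]
The terms in $s^\beta$ cancel, because $\gamma^\beta=N$. Hence \eqref{e:Z} yields
\begin{equation}\label{e:M}
\log\frac{\det M(\gamma^Ls)}{\det M(s)}=\text{const}+\frac{\lambda_1\zeta(-1/\beta)(1-N\gamma)(\gamma^{-L}-1)}s+O(s^{-3/2}).
\end{equation}
On the other hand, $M(s)$ is the block of $\rho\,Q(s/\gamma)^{[1]}$ indexed by $V_1\setminus V_0$. By Lemma~\ref{l:asymp}, it has bounded inverse as $s\to\infty$ and satisfies $M(\gamma^Ls)=\rho^LM(s)+\Oinf$. So the left side of \eqref{e:M} is a constant plus $\Oinf$. This forces $\zeta(-1/\beta)=0$. But $\zeta$ has no zero in $(-2,-1)$.
\end{proof}

\subsection{The blow-up}\label{s:blowup}

\begin{proof}[Proof of Theorem~\ref{t:blowup}]
Fix $s>0$. For $n\le\infty$, let $a_n$ be the minimum of the energy plus $s$ times the squared $L^2$ norm, over functions on $K^{(n)}$ which equal $1$ at $o$. For finite $n$ this form is $\rho^{-n}\E_{\gamma^ns}$. Hence by \eqref{e:gasymp},
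\[
a_n=\frac{\rho^{-n}}{g_{\gamma^ns}(o,o)}\longrightarrow(cs)^\alpha .
\]
Restricting functions shows that $a_n\le a_\infty$. Conversely, the minimizers for $a_n$ are bounded in the form norm on each fixed $K^{(l)}$. A diagonal subsequence converges weakly on every $K^{(l)}$ to a function which equals $1$ at $o$, and lower semicontinuity gives $a_\infty\le\lim a_n$. So the resolvent kernel of $H_\infty$ satisfies
\begin{equation}\label{e:exact}
g_s^\infty(o,o)=\frac1{a_\infty}=(cs)^{-\alpha}=c^{-\alpha}\,\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{\lambda^{-\alpha}\,d\lambda}{\lambda+s}.
\end{equation}

Let $\omega$ be the spectral measure of the $L^2$ function $g_1^\infty(o,\cdot)$. The spectral measure at $o$ is $d\sigma=(1+\lambda)^2d\omega$. It satisfies
\[
g_s^\infty(o,o)=\int\frac{d\sigma(\lambda)}{\lambda+s},\qquad p_t^\infty(o,o)=\int e^{-t\lambda}\,d\sigma(\lambda).
\]
By \eqref{e:exact} and uniqueness for Stieltjes transforms, $d\sigma=c^{-\alpha}\pi^{-1}\sin(\pi\alpha)\,\lambda^{-\alpha}d\lambda$. Thus $\omega$ is equivalent to Lebesgue measure on $[0,\infty)$. Since $H_\infty\ge0$, this proves the statements about the spectrum. Integrating $e^{-t\lambda}$ against $\sigma$ and using Euler's reflection formula gives $p_t^\infty(o,o)=Ct^{\alpha-1}$.
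\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:walk}]
Let $P_n$ be the transition matrix of the walk defined by the same rule on $K^{(n)}$, whose vertex set we identify with $V_n$. Then $P_0$ has the eigenvalue $1$ once and the eigenvalue $-1/(k-1)$ with multiplicity $k-1$. The matrix $S=I-zP_0$ is positive definite and commutes with $\Gamma$, and $S^{[n]}=\operatorname{diag}(\deg)(I-zP_n)$. Since $\deg o=1$,
\[
\sum_{j\ge0}P_n^j(o,o)z^j=(S^{[n]})^{-1}(o,o)=(T^nS)^{-1}(o,o).
\]
We have $P_n^j(o,o)=P^j(o,o)$ for $j<\ell_n$, so the left side converges to the generating function in the theorem. The matrix $T^nS$ has equal diagonal entries, and its off-diagonal entries tend to zero by Lemma~\ref{l:decay}. Its determinant is $\det S$ by Lemma~\ref{l:means}. Hence the right side converges to $(\det S)^{-1/k}$, which is the stated formula.
\end{proof}

\end{document}
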